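\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tpt}{$(\mathbf{2+2})$}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\epairs}{epairs}
\DeclareMathOperator{\levels}{levels}
\DeclareMathOperator{\minmax}{minmax}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\toprow}{top}
\DeclareMathOperator{\extra}{extra}

\begin{document}
\title{Enumerating \tpt-free posets by a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A poset is \tpt-free when no four of its elements induce a disjoint
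union of two 2-element chains. Dukes, Kitaev, Remmel and
Steingr\'{\i}msson found the generating function of these posets by
size, number of levels, level of the lowest maximal element, and number
of repetitions among indistinguishable elements. Their proof carries the
statistics to ascent sequences by a recursive bijection and then applies
the kernel method. We give a short, self-contained proof that uses
neither. Inclusion--exclusion expresses the coefficients through
monomials in two operators, and a commutation relation shows that one
operator is an affine function of the other. A partial fraction
decomposition and a telescoping sum finish the proof. We also obtain the
versions of the theorem for upper triangular matrices and for ascent
sequences, as well as Jovovic's formula for primitive posets and its
extension to bounded multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

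This paper concerns the refined enumeration of three families that are
counted by the same numbers: \tpt-free posets, ascent sequences, and
upper triangular matrices without zero rows or columns. Building on
bijections of Bousquet-M\'elou et al.~\cite{BCDK} and of Dukes and
Parviainen~\cite{DP}, Dukes, Kitaev, Remmel and
Steingr\'{\i}msson~\cite{DKRS} determined a four-variable generating
function common to the three families. They also proved a conjecture of
Jovovic~\cite{Jov} on binary matrices.

Our purpose is to give a simpler proof of these formulas. It rests on
the observation that if $RC=qCR$, then
\[
(qC-1)(qR-1)-1=q\bigl((R-1)(C-1)-1\bigr).
\]
The letters $R$ and $C$ will stand for the rows and columns of a matrix.
We begin by describing the three families and their statistics.

\subsection{Ascent sequences}
For a sequence $s=(s_1,\dots,s_n)$ of nonnegative integers, $\asc(s)$
counts the indices $j$ with $s_j<s_{j+1}$, and $\epairs(s)$ counts those
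with $s_j=s_{j+1}$. We write $|s|=n$ and $\last(s)=s_n$. One calls $s$
an \emph{ascent sequence} when $s_1=0$ and
$s_j\le 1+\asc(s_1,\dots,s_{j-1})$ for $j\ge2$. Equivalently,
\begin{equation}\label{ascdef}
s_j\le \asc(s_1,\dots,s_j)\qquad\text{for all } j .
\end{equation}
Indeed, the two conditions on $s_j$ agree if $s_{j-1}<s_j$, and
otherwise both hold by induction. The sequence is \emph{primitive} when
$\epairs(s)=0$.

\subsection{\tpt-free posets}
Posets are finite and are taken up to isomorphism. For an element $p$ of
a poset $P$, let $D(p)=\{p':p'\prec p\}$ and $U(p)=\{p':p\prec p'\}$ be
its \emph{down-set} and \emph{up-set}. Two chains $a\prec b$ and
$c\prec d$ induce a copy of $\mathbf{2+2}$ exactly when $a\notin D(d)$
and $c\notin D(b)$. This gives the familiar criterion~\cite{Fish} that
$P$ is \tpt-free if and only if its down-sets form a chain
\[
\emptyset=D_0\subsetneq D_1\subsetneq\dots\subsetneq D_d .
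\]
In that case we put $\levels(P)=d$, and define the \emph{level}
$\ell(p)$ by $D(p)=D_{\ell(p)}$. The least level of a maximal element is
$\minmax(P)$.

Elements that share both their down-set and their up-set are
\emph{indistinguishable}. We write $|P|$ for the number of elements, and
$\rep(P)$ for $|P|$ minus the number of classes of indistinguishable
elements. The poset is \emph{primitive} when $\rep(P)=0$.

\subsection{Upper triangular matrices}
A \emph{Fishburn matrix} is an upper triangular square matrix of
nonnegative integers with no zero row and no zero column. We number rows
and columns from $0$. For such a matrix $A$, let $\dim(A)$ be the number
of rows, $|A|$ the sum of the entries, and $\extra(A)$ the difference
between $|A|$ and the number of nonzero entries. Let $\toprow(A)$ be the
number of the first row that has a nonzero entry in the last column; in
the notation of~\cite{DKRS} this is $\mathsf{index}(A)-1$. The matrix is
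\emph{primitive} when all its entries are $0$ or $1$.

\subsection{Enumerative results}
The series $\sum_{n\ge0}\prod_{i=1}^n(1-(1-t)^i)$, studied by
Zagier~\cite{Zag}, was shown in~\cite{BCDK} to count \tpt-free posets by
size. That paper also treats $\levels$ and $\minmax$, and $\rep$ was
added in~\cite{DKRS}. For posets, the proof in~\cite{DKRS} has three
parts: the bijection of~\cite{BCDK} with ascent sequences, built from
three insertion rules; an analysis of indistinguishable elements under
that bijection, by means of modified ascent sequences; and the solution
of a functional equation by the kernel method. For matrices it uses a
second recursive bijection, from~\cite{DP}.

Simpler arguments have since been found for series that do not record
$\minmax$. Jel\'{\i}nek~\cite{Jel} counted the posets by size, number of
levels, and numbers of minimal and maximal elements, using a recurrence
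for Fishburn matrices. Inclusion--exclusion was applied to related
structures by Eriksen and Sj\"ostrand~\cite{ES} and by
Hannah~\cite{Han}. Closest to the present paper is the work of
Claesson~\cite[Section~4]{Cla}, who determines the species of \tpt-free
posets by inclusion--exclusion over the columns of a triangular matrix.
We know of no earlier derivation of the four-variable series for posets
that avoids the passage to ascent sequences.

\subsection{Statements of main results}
With the sum running over nonempty \tpt-free posets, let
\[
G(u,v,y,t)=1+\sum_{P}u^{\levels(P)}v^{\minmax(P)}y^{\rep(P)}t^{|P|}.
\]
For $k\ge0$ put $\Delta_k=(1-u)(1-ty)^k+u(1+t-ty)^k$ and
$\Gamma_k=u(1+t-ty)^k/\Delta_k$, and let
\begin{equation}\label{Phi}
\Phi(u)=\sum_{n\ge0}
\frac{t(1-u)(1-ty)^n(1+t-ty)^n}{\Delta_n\Delta_{n+1}}
\prod_{i=1}^n\Gamma_i .
\end{equation}
We prove that, as power series in $u$, we have $G(u,1,y,t)=1+\Phi(u)$
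and
\begin{equation}\label{mainformula}
G(u,v,y,t)=1+
\frac{t\bigl(v-1-\Phi(u)+uv^2\Phi(uv)\bigr)}{v-1-t-tyv+ty+tuv}.
\end{equation}
These are Theorem~11 and the main theorem, Theorem~12, of~\cite{DKRS}.
We also prove the two other interpretations
\begin{align}
G(u,v,y,t)
&=1+\sum_A u^{\dim(A)-1}v^{\toprow(A)}y^{\extra(A)}t^{|A|}\label{Gmat}\\
&=1+\sum_s u^{\asc(s)}v^{\last(s)}y^{\epairs(s)}t^{|s|},\label{Gasc}
\end{align}
where $A$ and $s$ run over nonempty Fishburn matrices and nonempty
ascent sequences. Finally, we recover Jovovic's formula and its
extension to bounded multiplicities \cite[Theorems~8 and~9]{DKRS}. We do
not revisit the statements in~\cite{DKRS} about the behaviour of
particular bijections, including those with permutations and matchings.

The new step is Lemma~\ref{key}, which accounts for $\minmax$ by a
single inclusion--exclusion. It is the only counting argument needed for
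primitive posets. The other ingredients are known, and we include their
proofs. The encoding of posets by matrices is due to
Fishburn~\cite{Fish}; see also~\cite{DJK}. The reduction to primitive
objects is used in \cite[Section~3]{DKRS}, and our telescoping sum is a
compact form of the iteration in~\cite{BCDK,DKRS}. Reading a word in two
noncommuting letters as a Ferrers diagram is standard in rook
theory~\cite{Var}. In particular, Corteel, Josuat-Verg\`es and
Williams~\cite{CJW} expand powers of a product of two binomials to
select rows and columns of a staircase, as we do.

\subsection{Outline of the paper}
Section~\ref{sec:words} passes from posets to binary matrices and counts
the latter. Formula~\eqref{mainformula} is proved in
Section~\ref{sec:main}. The last two sections contain consequences:
Section~\ref{sec:asc} treats ascent sequences, and
Section~\ref{sec:bounded} treats bounded multiplicities.

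\section{\tpt-free posets, matrices and words}\label{sec:words}

\subsection{Constructing matrices from \tpt-free posets}

\begin{proposition}[Fishburn]\label{dict}
There is a bijection $P\mapsto A$ from nonempty \tpt-free posets to
nonempty Fishburn matrices such that $\levels(P)=\dim(A)-1$,
$\minmax(P)=\toprow(A)$, and the sizes of the classes of
indistinguishable elements of $P$ are the nonzero entries of $A$.
In particular, \eqref{Gmat} holds.
\end{proposition}

\begin{proof}
Extend the chain of down-sets by $D_{d+1}=P\supsetneq D_d$, and let
$r(p)$ be the largest $j$ with $p\notin D_j$. Then
\begin{equation}\label{order}
p\prec p'\iff p\in D_{\ell(p')}\iff r(p)<\ell(p').
\end{equation}
Place $p$ in the cell $(\ell(p),r(p))$, and let $A$ record the number of
elements in each cell. Taking $p'=p$ shows that $A$ is upper triangular.
Row $i$ holds the elements of level $i$ and column $j$ holds
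$D_{j+1}\setminus D_j$, so neither is zero. By~\eqref{order}, $A$
determines $P$.

Conversely, given a Fishburn matrix $A$, place $A_{ij}$ elements in the
cell $(i,j)$, and let $p\prec p'$ when the column number of $p$ is less
than the row number of $p'$. This is a partial order because $A$ is
upper triangular. For an element in the cell $(i,j)$, the down-set
consists of the elements in the columns before $i$, and the up-set of
those in the rows after $j$. So the down-sets form a chain. Since no row
or column is zero, distinct rows give distinct down-sets, distinct
columns give distinct up-sets, and row $i$ is level $i$. Hence this
poset has matrix $A$, its maximal elements are those in the last column,
and two elements are indistinguishable exactly when they share a cell.
\end{proof}

\subsection{Reduction to primitive objects}\label{sec:primitive}
Give a binary matrix the weight $x^n$, where $n$ is its number of ones.
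Let $m_d$ be the total weight of the primitive Fishburn matrices of
dimension $d$, with $m_0=1$. For $0\le i\le d$, let $a_{d,i}$ be the
total weight of those with $\dim(A)=d+1$ and $\toprow(A)=i$. Thus
$m_{d+1}=\sum_i a_{d,i}$. Put
\[
H(u,v)=\sum_{0\le i\le d}a_{d,i}\,u^dv^i .
\]
Each Fishburn matrix arises from exactly one primitive matrix by
replacing the ones with positive integers. This changes neither $\dim$
nor $\toprow$, and an entry $e\ge1$ contributes $t^ey^{e-1}$
to~\eqref{Gmat}. Therefore
\begin{equation}\label{inflate}
G(u,v,y,t)=1+H(u,v)\qquad\text{at}\qquad x=\frac{t}{1-ty}.
\end{equation}

\subsection{Binary matrices and words}
Let $q=1+x$, the total weight of a cell that may hold $0$ or $1$. A word
$W$ in the letters $R$ and $C$ determines a diagram. Each occurrence of
$R$ is a row, each occurrence of $C$ is a column, and a row meets a
column in a cell exactly when the row comes earlier in $W$. We call rows
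and columns \emph{lines}. The binary fillings of the diagram have total
weight
\[
\ev{W}=q^{\text{number of cells of }W}.
\]
Extend $\ev{\cdot}$ linearly over $\ZZ[x]$. Changing a factor $RC$ of a
word into $CR$ removes exactly one cell, so we may work throughout
modulo the relation $RC=qCR$.

Forcing a line to be zero amounts to deleting its letter. By
inclusion--exclusion, the fillings with no zero line are therefore
counted by replacing each letter $X$ of $W$ with $X-1$. Suppose that
some lines are also given one \emph{private} cell each, lying in no
other line. The letter $X$ of such a line is then replaced with $qX-1$,
since the private cell contributes a factor $q$ unless the line is
forced to be zero. This leads us to
\[
T=(R-1)(C-1)\qquad\text{and}\qquad S=(qC-1)(qR-1).
\]

\begin{lemma}\label{key}
We have $S=qT-x$. Moreover, for $0\le i\le d$,
\[
m_d=\ev{T^d}\qquad\text{and}\qquad a_{d,i}=x\ev{T^iS^{d-i}}.
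\]
\end{lemma}

\begin{proof}
First, $S=q^2CR-qC-qR+1=q(RC-C-R)+1=qT-x$. Next, the diagram of $(RC)^d$
is the upper triangle of a $d\times d$ matrix, so $m_d=\ev{T^d}$.

A matrix counted by $a_{d,i}$ is a filling of the diagram of
$R_0C_0\cdots R_dC_d$, where the subscripts number the lines. It has a
$1$ in the cell $(i,d)$ and zeros above that cell. This $1$ has weight
$x$ and makes row $i$ and column $d$ nonzero. The lines that remain to
be made nonzero spell the word
\[
(R_0C_0)\cdots(R_{i-1}C_{i-1})\,(C_iR_{i+1})\cdots(C_{d-1}R_d)
=(RC)^i(CR)^{d-i},
\]
whose diagram consists of the cells outside row $i$ and column $d$. The
other cells to be filled are $(i,j)$ for $i\le j<d$ and $(j,d)$ for
$i<j\le d$. They supply exactly one private cell to each line in the
factor $(CR)^{d-i}$. So inclusion--exclusion replaces each of the $i$
pairs $RC$ with $T$, and each of the $d-i$ pairs $CR$ with $S$.
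\end{proof}

\begin{example}
For $d=3$ and $i=1$, the cells of the word $RC\,CR\,CR$ are shown below
as dots and the private cells as stars:
\[
\begin{pmatrix}
\bullet&\bullet&\bullet&0\\
&*&*&1\\
&&\bullet&*\\
&&&*
\end{pmatrix},
\qquad a_{3,1}=x\ev{TS^2}.
\]
For $d=2$, the values $\ev{T}=x$ and $\ev{T^2}=qx^2$ give
\[
a_{2,2}=x^3+x^4,\qquad a_{2,1}=2x^4+x^5,\qquad a_{2,0}=x^4+3x^5+x^6,
\]
which accounts for the ten primitive Fishburn matrices of dimension $3$.
\end{example}

\section{Enumeration of \tpt-free posets by levels, repetitions,
and lowest maximal element}\label{sec:main}

Since $S=qT-x$, the operators $S$ and $T$ commute. The fractions below
are power series in $u$, to which $\ev{\cdot}$ is applied
coefficientwise.

\begin{theorem}\label{main}
With $\Phi$ as in~\eqref{Phi}, we have $G(u,1,y,t)=1+\Phi(u)$ and
\[
G(u,v,y,t)=1+
\frac{t\bigl(v-1-\Phi(u)+uv^2\Phi(uv)\bigr)}{v-1-t-tyv+ty+tuv}.
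\]
\end{theorem}

\begin{proof}
Summing the formulas of Lemma~\ref{key} gives
\begin{equation}\label{geometric}
1+uH(u,1)=\ev{\frac1{1-uT}},\qquad
H(u,v)=x\ev{\frac{1}{(1-uvT)(1-uS)}}.
\end{equation}
Now $v(1-uS)-q(1-uvT)=v+uvx-q$, so the second fraction splits:
\begin{equation}\label{split}
(v+uvx-q)\,H(u,v)=x\ev{\frac{v}{1-uvT}}-x\ev{\frac{q}{1-uS}}.
\end{equation}
The first bracket equals $v+uv^2H(uv,1)$ by~\eqref{geometric}. The
second does not involve $v$, so we can read it off at $v=1$, where the
left side is $x(u-1)H(u,1)$:
\begin{equation}\label{second}
\ev{\frac{q}{1-uS}}=1+H(u,1).
\end{equation}
Hence
\begin{equation}\label{Huv}
H(u,v)=\frac{x\bigl(v-1-H(u,1)+uv^2H(uv,1)\bigr)}{v+uvx-q}.
\end{equation}

It remains to find $F(u)=uH(u,1)$. Let $\gamma_k=uq^k/(1-u+uq^k)$. Then
$\gamma_k/(1-\gamma_k)=q^ku/(1-u)$, so $\gamma_0=u$, and substituting
$\gamma_n$ for $u$ turns $\gamma_1$ into $\gamma_{n+1}$. Since
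$uq/(1-uS)=\gamma_1/(1-\gamma_1T)$, equations~\eqref{second}
and~\eqref{geometric} give $u+F(u)=\gamma_1(1+F(\gamma_1))$. Thus
\[
F(\gamma_n)-\gamma_{n+1}F(\gamma_{n+1})=\gamma_{n+1}-\gamma_n
\qquad(n\ge0).
\]
Multiply by $\gamma_1\cdots\gamma_n$, which is divisible by $u^n$, and
sum over $n$. The left side telescopes, leaving
\begin{equation}\label{Hu}
uH(u,1)=\sum_{n\ge0}(\gamma_{n+1}-\gamma_n)\,\gamma_1\cdots\gamma_n .
\end{equation}

Finally set $x=t/(1-ty)$, as in~\eqref{inflate}. Then $\gamma_k$ becomes
$\Gamma_k$, and
\[
\Gamma_{n+1}-\Gamma_n
=\frac{ut(1-u)(1-ty)^n(1+t-ty)^n}{\Delta_n\Delta_{n+1}} .
\]
So \eqref{Hu} says that $H(u,1)=\Phi(u)$. Multiplying the numerator and
denominator of~\eqref{Huv} by $1-ty$ gives the stated formula.
\end{proof}

For later use we record the coefficient of $u^d$ in~\eqref{second}.
With $[d=0]$ equal to $1$ if $d=0$ and to $0$ otherwise, it reads
\begin{equation}\label{coeff}
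q\ev{S^d}=[d=0]+\ev{T^{d+1}}.
\end{equation}

\section{Enumeration of ascent sequences}\label{sec:asc}

No bijection is needed to carry Theorem~\ref{main} over to ascent
sequences. Their recurrence, once differenced, is the relation
$S=qT-x$.

\begin{theorem}\label{ascent}
The sum of $x^{|s|}$ over the primitive ascent sequences $s$ with $d$
ascents and last letter $i$ equals $a_{d,i}$. Consequently
\eqref{Gasc} holds.
\end{theorem}

\begin{proof}
Call this sum $b_{d,i}$. By~\eqref{ascdef} only $0\le i\le d$ occurs,
and deleting the last letter gives
\begin{equation}\label{rec}
b_{d,i}=x\Bigl([d=0]+\sum_{j=0}^{i-1}b_{d-1,j}
+\sum_{j=i+1}^{d}b_{d,j}\Bigr).
\end{equation}
This determines the $b_{d,i}$, by induction on $d$ and downward
induction on $i$. So it suffices to show that the $a_{d,i}$
satisfy~\eqref{rec}.

Multiplying~\eqref{coeff} by $x$ gives
$(1+x)a_{d,0}=x\bigl([d=0]+\sum_j a_{d,j}\bigr)$, which is the case
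$i=0$. For $i<d$, the difference between the cases $i$ and $i+1$ is the
equation
\[
a_{d,i}=q\,a_{d,i+1}-x\,a_{d-1,i}.
\]
It follows from Lemma~\ref{key} on multiplying $S=qT-x$ by
$xT^iS^{d-i-1}$ and applying $\ev{\cdot}$.

By~\eqref{ascdef}, the ascent sequences are obtained, each exactly once,
by replacing the letters of a primitive ascent sequence with nonempty
runs of equal letters. This changes neither $\asc$ nor $\last$, and a
run of length $e$ contributes $t^ey^{e-1}$. Hence~\eqref{Gasc} follows
from~\eqref{inflate}.
\end{proof}

\section{Enumerating objects with bounded multiplicities}
\label{sec:bounded}

Fix $k\ge1$. Consider the \tpt-free posets whose classes of
indistinguishable elements have size at most $k$, the Fishburn matrices
whose entries are at most $k$, and the ascent sequences whose runs of
equal letters have length at most $k$. By Proposition~\ref{dict} and
Theorem~\ref{ascent}, each family, with its empty object included, is
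counted by $1+H(u,v)$ at $x=t+\dots+t^k$. Here $u$, $v$ and $t$ mark the
same statistics as before, and $H$ is given by~\eqref{Huv}
and~\eqref{Hu}. One cannot set $u=1$ term by term in~\eqref{Hu}, but
\eqref{coeff} yields that specialization directly. The case $k=1$ of the
result is Jovovic's formula.

\begin{theorem}\label{bounded}
The generating function by size of each of these three families is
\[
\sum_{n\ge0}\prod_{i=1}^n
\left(1-\left(\frac{1-t}{1-t^{k+1}}\right)^{i}\right).
\]
\end{theorem}

\begin{proof}
A matrix counted by $m_d$ has at least $d$ ones, so $x^d$ divides
$\ev{T^d}$. We may therefore apply $\ev{\cdot}$ term by term to any
power series in $x$ and $T$. As $S=qT-x$ has no constant term in these
two variables, \eqref{coeff} gives
\[
q\ev{f(S)}=f(0)+\ev{Tf(T)}\qquad\text{for all } f\in\ZZ[[z]].
\]
Put $e_n=\ev{(1-T)^{-n}}$ and take $f(z)=(1-z)^{-n-1}$. Since
$1-S=q(1-T)$, we get $q^{-n}e_{n+1}=1+e_{n+1}-e_n$, that is,
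$e_n=1+(1-q^{-n})e_{n+1}$. Each factor $1-q^{-n}$ is divisible by $x$,
so iteration gives
\[
1+H(1,1)=\sum_{d\ge0}m_d=e_1=\sum_{n\ge0}\prod_{i=1}^n(1-q^{-i}).
\]
At $x=t+\dots+t^k$ we have $q=(1-t^{k+1})/(1-t)$.
\end{proof}

For posets and matrices, Theorem~\ref{bounded} also follows from the
arguments of Jel\'{\i}nek~\cite{Jel} and Claesson~\cite{Cla}. The series
$e_n$ encode the moments of the dimension. Hwang, Jin and
Schlosser~\cite[Section~2]{HJS} argue in the opposite direction and
derive formulas for these moments from the generating function.

\end{document}
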